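\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cP}{\mathcal P_n}

\begin{document}
\title[The integrated periodogram at all thresholds]{The integrated periodogram of extremal events at all thresholds: bootstrap and sharp adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spectral tests for the extremes of a time series require a threshold, and their limit theory depends on whether the extremes cluster. We give a procedure that needs neither piece of information. A studentized Grenander--Rosenblatt statistic, maximized over all thresholds up to the sample maximum, is shown to have a consistent bootstrap under a mixing condition, without regular variation or anti-clustering. For a class of null models containing GARCH$(1,1)$ and stochastic volatility processes we find the exact cost of not knowing the threshold. Against alternatives at a distance of $\sqrt{2\log\log n}+z$ standard errors, $z>0$, the minimax sum of error probabilities tends to $1-\Phi(z)$, and our statistic attains this value. The same statistic yields a data-driven threshold, with which the limiting extremal spectral distribution is estimated at the optimal adaptive rate.
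\end{abstract}
\maketitle

\section{Introduction}
\subsection{Exceedances and the extremogram}
Let $(X_t)$ be a real-valued strictly stationary sequence with continuous marginal distribution. Vector-valued data are covered by taking for $X_t$ a norm or another real function of the observation. For a threshold $a$ put
\begin{gather*}
u=P(X_0>a),\quad v=u(1-u),\quad I_t=I_{\{X_t>a\}},\quad \xi_t=I_t-u,\\
p_h=EI_0I_h,\quad \gamma_h=p_h-u^2,\quad \rho_h=\gamma_h/v,\quad \tau=\sup_{h\ge1}p_h .
\end{gather*}
The argument $a$ is displayed only when needed. For a regularly varying sequence, the limit of $(\rho_h)$ as $a\to\infty$ is the extremogram of Davis and Mikosch \cite{DM}. For mixing sequences $u^2\le\tau\le u$. The order $\tau\asymp u$ is typical of GARCH processes, whose extremes cluster. The order $\tau\asymp u^2$ is typical of stochastic volatility models.

\subsection{The integrated periodogram}
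Write $\Pi=[0,\pi]$ and $\psi_h(x)=\sin(hx)/h$, and let $\|\cdot\|$ be the supremum norm. The standardized spectral distribution function of the exceedances is
\[
F(x,a)=x+2\sum_{h\ge1}\psi_h(x)\rho_h(a)\in[0,\pi],\qquad x\in\Pi .
\]
We write $F_P$ to indicate the law $P$ of $(X_t)$, and similarly for other quantities. For an interval $B$ of integers and real numbers $(y_t)$ let
\[
J_B(y;x)=\int_0^x\Big|\sum_{t\in B}y_te^{-it\omega}\Big|^2d\omega
=x\sum_{t\in B}y_t^2+2\sum_{s,t\in B,\,s<t}\psi_{t-s}(x)y_sy_t .
\]
Given $X_1,\dots,X_n$, set $\wh\xi_t=I_t-n^{-1}\sum_{s=1}^nI_s$ and $S(a)=\sum_{t=1}^n\wh\xi_t^{\,2}$. The standardized integrated periodogram is
\[
\wh F(x,a)=J_{[1,n]}(\wh\xi;x)/S(a).
\]
By convention $F=x$ if $u=0$, and $\wh F=x$ if $S=0$.

\subsection{The threshold problem}
Mikosch and Zhao \cite{MZ} proved functional central limit theorems for $\wh F(\cdot,a_n)$ along one deterministic sequence $(a_n)$, and based goodness-of-fit tests on them. Their normalization depends on whether the extremes cluster. In one of their data examples the decision of the test changes when the threshold moves from the 95\% to the 98\% quantile. They single out the choice of threshold as a major open problem, and suggest looking for a level above which the plots stabilize.

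Related work treats the block multiplier bootstrap (Drees \cite{Dr}), an order statistic in place of $a_n$ (Drees and Kne\v zevi\'c \cite{DKn}), the change of rate between dependence regimes (Zhang \cite{Zh}), residuals (Hoga \cite{Ho}) and random fields \cite{RF}. In these papers the order of magnitude of the threshold is fixed in advance. Goto et al.\ \cite{Go} obtain uniformity over quantile levels, but only away from $0$ and $1$. Adaptive choices with optimal rates are known for the tail index of independent data \cite{DK,CK,BT,LST}. Belzile and Davison \cite{BD} review threshold selection, and point out the multiple testing problem in its time series versions.

We prove three results.
\begin{enumerate}
\item A bootstrap band for $F$ has asymptotically exact coverage simultaneously over all frequencies and all thresholds above a fixed level (Theorem~\ref{th:boot}). The threshold may therefore be chosen from the data in any way.
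\item For testing a dependent null model, not knowing the threshold costs exactly $\sqrt{2\log\log n}$ standard errors. The test attains this boundary, and no test improves on it (Theorem~\ref{th:sharp}).
\item A precise form of the stabilization rule of \cite{MZ} satisfies an oracle inequality and attains the optimal adaptive rate (Theorem~\ref{th:est}).
\end{enumerate}

The constant $\sqrt{2\log\log n}$ is familiar from the standardized empirical process of independent data (Eicker \cite{Ei}, Jaeschke \cite{Ja}). Costs of adaptation in Gaussian testing problems are studied in \cite{Sp,DS,IS}, and we borrow the truncated second moment method from that theory. We also use the Gaussian comparison technique of Chernozhukov, Chetverikov and Kato \cite{CCK13}, the selection principle of Lepski \cite{Le}, and the Fano argument of Carpentier and Kim \cite{CK}. Two ingredients are specific to our problem. One is a tail bound for the integrated periodogram in terms of its true variance, however degenerate that is (Lemma~\ref{le:tail}). The other is a construction of stationary mixing least favourable alternatives around a null model that need not be Markov (Section~\ref{ss:alt}).

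Section~\ref{se:pre} contains the statistic, the conditions and the basic bounds. The theorems are stated in Sections~\ref{se:boot} and~\ref{se:opt} and proved in Sections~\ref{se:p1}--\ref{se:p3}.

\section{Preliminaries}\label{se:pre}
\subsection{The studentized statistic}
Fix a lowest threshold $a_0$. Let $m=m_n$ be integers with
\begin{equation}\label{eq:m}
\log m/\log\log n\to\infty,\qquad m\le n^{1/100},
\end{equation}
and put $r=\lceil m^{1/4}\rceil$. Let $B_1,\dots,B_m$ be the first $m$ consecutive intervals of length $\lfloor n/m\rfloor$ in $[1,n]$. Define
\[
\wh Y_j(x,a)=J_{B_j}(\wh\xi;x)-\wh F(x,a)\sum_{t\in B_j}\wh\xi_t^{\,2},\qquad
\wh s(a)^2=\max_{x\in\Pi}\sum_{j=1}^m\wh Y_j(x,a)^2+m^4 .
\]
The term $m^4$ damps the thresholds at which joint exceedances are too rare for a normal approximation. The statistic and its bootstrap version are
\[
T_n(F)=\sup_{a\ge a_0}\frac{S(a)\,\|\wh F(\cdot,a)-F(\cdot,a)\|}{\wh s(a)},\qquad
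T_n^*=\sup_{a\ge a_0}\frac{\|\sum_{j=1}^me_j\wh Y_j(\cdot,a)\|}{\wh s(a)},
\]
where the $e_j$ are iid standard normal and independent of the data. The population counterparts are
\begin{gather*}
Y_B(x,a)=J_B(\xi;x)-F(x,a)\sum_{t\in B}\xi_t^2,\qquad Y=Y_{[1,n]},\\
V_N(a)=\max_{x\in\Pi}\var Y_{[1,N]}(x,a),\qquad s(a)^2=V_n(a)+m^4 .
\end{gather*}
We call $s/(nv)$ the \emph{standard error} of $\wh F$ at the threshold $a$.

\subsection{Mixing conditions}
Let $\beta_h$ be the total variation distance between the joint law of $(X_t)_{t\le0}$, $(X_t)_{t\ge h}$ and the product of their laws. The letters $c,C$ denote positive constants that may change from line to line.

\subsubsection*{Condition {\rm(M)}} The marginal law is continuous, $n^{-1/4}\le u(a_0)\le3/4$, and $\sum_{h\ge r}\beta_h\le\exp(-\log^2n)$.

\smallskip
Let $\cP$ be the class of stationary laws satisfying (M). By \eqref{eq:m}, the mixing requirement holds for large $n$ whenever $\beta_h\le C\exp(-h^c)$.

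The sharp constant requires more of the null model, though not of the alternatives. Put
\[
\zeta_{t,h}=\xi_t\xi_{t+h}-\rho_h\xi_t^2,\quad
\omega_h^2=\sum_{t\in\mathbb Z}\cov(\zeta_{0,h},\zeta_{t,h}),\quad
W_L=\sum_{1\le s<t\le L}\frac{I_sI_t}{(t-s)^{3/4}} .
\]

\subsubsection*{Condition {\rm(R)}} The marginal law is continuous and, for some $K\ge2$, we have $1/K\le u(a_0)\le1/2$ and $\beta_h\le Ke^{-h/K}$. Moreover, for all $a\ge a_0$ with $u>0$,
\begin{gather}
\max_{h\le K}\omega_h^2\ge\tau/K,\label{eq:R1}\\
\sum_{h=1}^Lp_h\le Ku\quad\text{and}\quad EW_L^2\le KL\tau\qquad\text{for }1\le L\le u^{-1/K}.\label{eq:R2}
\end{gather}

Condition \eqref{eq:R1} rules out clusters of deterministic shape, and \eqref{eq:R2} bounds moments of the cluster size. Both dependence regimes are covered.

\begin{lemma}\label{le:suff}
Let $(X_t)$ be geometrically $\beta$-mixing with continuous marginal law and $0<u(a_0)\le1/2$. Then {\rm(R)} holds if, for some lag $h_0$, one of the following holds as $u\to0$.
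\begin{enumerate}
\item[(AI)] $\tau=O(u^{1+c})$, $\tau=O(p_{h_0})$ and $\sup_{0<s<t}EI_0I_sI_t=O(u^c\tau)$.
\item[(AD)] $p_h\le Cu(h^{-4}+u^c)$ for all $h\ge1$, $u=O(p_{h_0})$, and
\[
\inf_k\liminf_{u\to0}P(X_t\le a\text{ for }0<|t|\le k\mid X_0>a)>0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is bounded below, \eqref{eq:R2} is trivial. So is \eqref{eq:R1}, because $\omega_h^2\to\sum_t\gamma_t^2\ge v^2$ uniformly as $h\to\infty$. Now let $u$ be small, $c\le1$ and $h=h_0$.

Assume (AI). Two distinct pairs contain at least three time points, so $EW_L^2\le CL\tau+CL^4u^c\tau$. Together with $\sum_{i\le L}p_i\le L\tau$ this gives \eqref{eq:R2}. Up to a constant, $\zeta_{t,h}-I_tI_{t+h}$ is a combination of $I_t$ and $I_{t+h}$ with coefficients $O(\tau/u)$. Its long-run variance is $O(\tau^2u^{-1}\log(1/u))=o(\tau)$. The covariances of $(I_tI_{t+h})$ at non-zero lags add up to $O(u^c\tau\log(1/u))$. Hence $\omega_h^2=p_h+o(\tau)$.

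Assume (AD). Then $\tau\asymp u$, and \eqref{eq:R2} follows from
\[
EW_L^2\le E(I_1+\dots+I_L)^4\le CL\sum_{i=0}^L(1+i)^2p_i .
\]
Also $\sum_t|t\cov(\zeta_{0,h},\zeta_{t,h})|\le Cu$, so $k\omega_h^2\ge E(\sum_{t=1}^k\zeta_{t,h})^2-Cu$ for every $k$. Consider the event that $[1,k+h]$ contains exactly one exceedance, and that it lies in $[1,k]$. For small $u$ it has probability at least $cku$, with $c$ independent of $k$. On this event the sum equals $-\rho_h+O(ku)$. A large fixed $k$ now gives \eqref{eq:R1}.
\end{proof}

\begin{example}
Continuous iid sequences satisfy (AI). So does the stochastic volatility model $X_t=\sigma_tZ_t$, where $(\log\sigma_t)$ is a causal Gaussian ARMA process independent of iid Student noise $(Z_t)$. Indeed, conditioning on $(\sigma_t)$ gives $p_h\le Cu^2$, $p_1\ge cu^2$ and $EI_0I_sI_t\le Cu^3$.

A causal Gaussian ARMA process whose largest autocorrelation is $\varrho\in(0,1)$ also satisfies (AI). Here $\tau=u^{2/(1+\varrho)+o(1)}$, and the tail of $X_0+X_s+X_t$ gives $EI_0I_sI_t\le u^{3/(1+2\varrho)+o(1)}$.
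\end{example}

\begin{example}
Let $X_t=\sigma_tZ_t$, $\sigma_{t+1}^2=\alpha_0+\alpha_1X_t^2+\alpha_2\sigma_t^2$, be a stationary GARCH$(1,1)$ process with $\alpha_0,\alpha_1>0$ and normal or Student noise. It is geometrically $\beta$-mixing \cite{FZ}, and $X_0$ and $\sigma_0$ have power tails with the same index \cite{MS}. For small $\vep>0$ the recursion gives
\[
E(|X_h|^\vep\mid Z_t,\,t\le0)\le C(1+e^{-ch}\sigma_1^\vep).
\]
The event $X_0>a$ implies $\sigma_1>\sqrt{\alpha_1}\,a$. Hence $p_1\ge cu$, and Markov's inequality and Karamata's theorem give $p_h\le Cu(a^{-\vep}+e^{-ch})$.

Let $N$ count the times $0<|t|\le k$ with $|X_t|>a$. The signs of the $X_t$ are iid and independent of $(|X_t|)$. So the conditional probability in (AD) equals $E(2^{-N}\mid X_0>a)$, which by Jensen's inequality is at least $2^{-4(p_1+\dots+p_k)/u}$. Thus (AD) holds.
\end{example}

\subsection{Some moment and tail bounds}
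We use the following known facts.
\begin{enumerate}
\item[(a)] If $k$ successive intervals are at distances at least $h$, the joint law of the corresponding stretches of $(X_t)$ is within $k\beta_h$ of the product law in total variation. This follows from the definition by induction.
\item[(b)] A martingale $M$ started at $0$ with increments bounded by $b$ satisfies $P(|M_k|\ge y,\langle M\rangle_k\le w)\le2\exp(-y^2/(2w+2by))$; see Freedman \cite{Fr}. For independent increments this is Bernstein's inequality.
\item[(c)] A convex $1$-Lipschitz function of independent $[-1,1]$-valued variables exceeds its median by $y$ with probability at most $4e^{-y^2/16}$; see Talagrand \cite{Ta}.
\end{enumerate}

A quantity is \emph{negligible} if it is $O(n^{-d})$ for every $d$. Adapting a notation from random matrix theory, we write $A\prec A'$ if $P(|A|>m^\vep A')$ is negligible for every $\vep>0$, uniformly over $\cP$ and all parameters. Powers of $\log n$ are $\prec1$, and polynomially many such bounds hold simultaneously. Suppose $|A|\le n^C$ and $A\prec A'$ for a non-random $A'\ge1$. Then the same bound holds for each $L^p$-norm of $A$, and truncation at $m^\vep A'$ has a negligible effect on moments. By (a), stretches of the sample at distances at least $r$ may be treated as independent.

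\begin{lemma}\label{le:forms}
Assume {\rm(M)}.
\begin{enumerate}
\item[1.] Let $|\varphi|\le1$, $E\varphi(X_0)=0$, $E\varphi(X_0)^2\le\delta$, $|w_t|\le1$ and $N\le n$. Then $\sum_{t=1}^Nw_t\varphi(X_t)\prec\sqrt{rN\delta}+r$. In particular $\sum_{t=1}^N|\xi_t|\prec Nu+r$.
\item[2.] Let $|c_{st}|\le2/(t-s)$ for $1\le s<t\le n$, with $c_{st}=0$ if $t-s\le r$. Then $\sum c_{st}\xi_s\xi_t\prec r^2(u|c|_2+1)$, where $|c|_2^2=\sum c_{st}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, apply Bernstein's inequality in each residue class modulo $r$.

For Part 2, fix the residues of $s$ and $t$ modulo $2r$. The time points involved form groups of one or two points, with diameter at most $r$ and mutual distances at least $r$. We treat the groups as independent. If $c_{st}\ne0$, the group of $s$ precedes that of $t$. Hence $\sum_t\xi_tA_t$, with $A_t=\sum_sc_{st}\xi_s$, is a martingale. Its increments are $O(\log n)$ and its predictable variation is at most $u\sum_tA_t^2$.

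The row and column sums of $(|c_{st}|)$ are $O(\log n)$. So $(\sum_tA_t^2)^{1/2}$ is a convex $O(\log n)$-Lipschitz function of the independent variables $\xi_s$. Its second moment is at most $u|c|_2^2$, and by (c) it is $\prec\sqrt u\,|c|_2+1$. Now (b) gives $\sum_t\xi_tA_t\prec u|c|_2+1$. Sum over the $4r^2$ pairs of residues.
\end{proof}

Let $B$ have length $N$, and put $U_h=\sum_{t,t+h\in B}\xi_t\xi_{t+h}$. Then $Y_B=2\sum_{h\ge1}\psi_h(U_h-\rho_hU_0)$, and Parseval's identity gives
\begin{equation}\label{eq:pars}
V_N\ge\frac1\pi\int_\Pi\var Y_B(x,a)\,dx=2\sum_{h\ge1}h^{-2}\var(U_h-\rho_hU_0).
\end{equation}

\begin{lemma}\label{le:tail}
Assume {\rm(M)}, $a\ge a_0$, $u\ge1/n$ and $8r\le N\le n$. Then, for large $n$,
\[
|EY_B|\le Cr,\qquad V_N+1\ge cNu^2/r,\qquad Y_B\prec\sqrt{V_N}+r^6 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $EY_B=-2\sum_h\min(h,N)\psi_h\gamma_h$.

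Let $2r\le h\le4r$. Up to negligible errors, $\rho_h=0$, and $\cov(\xi_s\xi_{s+h},\xi_t\xi_{t+h})$ equals $\gamma_{t-s}^2$ if $|t-s|<r$ and $0$ otherwise. Hence $\var(U_h-\rho_hU_0)\ge Nv^2/2-o(1)$, and \eqref{eq:pars} gives the second bound.

For the third bound, divide $B$ alternately into pieces of length $b=\lceil r^6/u\rceil$ and gaps of length $r$, the last one possibly shorter. There are at most $k=Nu/r^6+1$ of each. Write
\[
Y_B=\sum_{\text{pieces }A}Y_A+R_1+R_2,
\]
where $R_1$ collects the remaining terms with lag at most $r$, and $R_2$ those with larger lag.

Each term of $R_1$ involves exactly one gap. The contribution of a gap $A$ is at most $C\log n\sum_{t\in A}|\xi_t|$ in absolute value, and depends only on the $r$-neighbourhood of $A$. Bernstein's inequality gives $R_1-ER_1\prec r\sqrt{ku}+r$. The sum $R_2$ has at most $2kh$ terms with lag $h$, and its mean is negligible. Lemma~\ref{le:forms} gives $R_2\prec r^2(u\sqrt k+1)$. By the second bound,
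\[
R_1+R_2-E(R_1+R_2)\prec u\sqrt N/r+r^2\prec\sqrt{V_N}+r^2 .
\]
The $Y_A$ may be treated as independent, so this implies $\sum_A\var Y_A\prec V_N+r^4$. Finally $|Y_A|\le\pi\sum_{t\in A}\xi_t^2\prec r^6$. Truncation and Bernstein's inequality complete the proof.
\end{proof}

\section{The bootstrapped integrated periodogram at all thresholds}\label{se:boot}
Let $P^*$ denote probability given the data, and let $c_n^*(\alpha)$ be the $(1-\alpha)$-quantile of $T_n^*$ under $P^*$.

\begin{theorem}\label{th:boot}
Assume \eqref{eq:m}. Then
\[
\sup_{P\in\cP}E_P\sup_{y\in\mathbb R}\big|P^*(T_n^*\le y)-P(T_n(F_P)\le y)\big|\to0 .
\]
Moreover, for $\alpha\in(0,1)$ and uniformly over $P\in\cP$,
\[
P\Big(|\wh F(x,a)-F_P(x,a)|\le c_n^*(\alpha)\frac{\wh s(a)}{S(a)}\ \text{ for all }x\in\Pi,\ a\ge a_0\Big)\to1-\alpha .
\]
\end{theorem}

Here $\wh s/0=\infty$. Section~\ref{se:p1} contains the proof.

\begin{remark}
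A composite hypothesis, such as the family of GARCH$(1,1)$ models, can be rejected when the band contains $F_P$ for none of its members. This test has asymptotic level at most $\alpha$ and needs no theory for estimated parameters.

The band also finds the correct rate by itself. Under (R), the standard error has order $\sqrt{\tau/n}/u$ when $n\tau\ge m^4$ and $u\le1/\log n$; see \eqref{eq:slow} and \eqref{eq:sup}. This is $(nu)^{-1/2}$ for GARCH and $n^{-1/2}$ for stochastic volatility, the two rates of \cite{MZ}. Gaussian ARMA processes give rates in between.
\end{remark}

\section{Optimal adaptation to the threshold}\label{se:opt}
\subsection{Goodness-of-fit tests}
Let $P$ be the null model. We measure the distance of an alternative $Q$ from $P$ in standard errors, at the most favourable threshold:
\[
\Delta_n(Q,P)=\sup_{a\ge a_0}\frac{nv_Q(a)\,\|F_Q(\cdot,a)-F_P(\cdot,a)\|}{s_Q(a)} .
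\]
If one knew the threshold and frequency at which $Q$ deviates, $\Delta_n\to\infty$ would suffice for consistent testing. Let $\Phi$ be the standard normal distribution function, and put
\[
b_n=\sqrt{2\log\log n},\qquad \mathcal Q_n(z)=\{Q\in\cP:\Delta_n(Q,P)\ge b_n+z\}.
\]
The next theorem is our main result.

\begin{theorem}\label{th:sharp}
Assume \eqref{eq:m}, and let $P$ satisfy {\rm(R)}.
\begin{enumerate}
\item[1.] $T_n(F_P)-b_n\to0$ in $P$-probability.
\item[2.] For non-random $c_n=b_n+o(1)$ and every $z>0$,
\[
\liminf_{n\to\infty}\ \inf_{Q\in\mathcal Q_n(z)}Q\big(T_n(F_P)>c_n\big)\ge\Phi(z).
\]
\item[3.] Let $\phi_n(X_1,\dots,X_n)\in[0,1]$ be any tests with $\limsup E_P\phi_n\le\alpha$. For every $z\in\mathbb R$,
\[
\limsup_{n\to\infty}\ \inf_{Q\in\mathcal Q_n(z)}E_Q\phi_n\le\alpha+(1-\alpha)\Phi(z).
\]
\end{enumerate}
Consequently, for $z>0$,
\[
\inf_{\phi_n}\Big(E_P\phi_n+\sup_{Q\in\mathcal Q_n(z)}E_Q(1-\phi_n)\Big)\to1-\Phi(z).
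\]
The test in Part 2 attains this limit if $c_n-b_n$ decreases to $0$ slowly enough.
\end{theorem}

We prove this in Section~\ref{se:p2}. By Part 1, the exact null quantiles of $T_n(F_P)$, which can be simulated, are admissible values of $c_n$. The resulting test is uniformly consistent at distance $b_n+z_n$ whenever $z_n\to\infty$. At distance $b_n-z_n$, no test has guaranteed power above its level in the limit.

\subsection{A data-driven threshold}
Now let the target be the limit $F_\infty$ of $F(\cdot,a)$ as $u\to0$. Put $w(a)=2b_n\wh s(a)/S(a)$. Call a threshold $a\ge a_0$ \emph{stable} if
\[
\|\wh F(\cdot,a)-\wh F(\cdot,a')\|\le2w(a)+2w(a')\qquad\text{for all }a'\ge a .
\]
Let $\wh a$ minimize $w$ over the stable thresholds. It exists because $w$ takes finitely many values and $\max_tX_t\vee a_0$ is stable.

For $q>0$, let $\mathcal D(q,K)$ consist of the laws that satisfy (R) with constant $K$ and
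\[
\tau\ge u/K,\qquad\|F(\cdot,a)-F_\infty\|\le Ku^q\qquad(a\ge a_0,\ u>0).
\]
Put $\vep_n(q)=(\log\log n/n)^{q/(2q+1)}$.

\begin{theorem}\label{th:est}
Assume \eqref{eq:m} and $m=n^{o(1)}$.
\begin{enumerate}
\item[1.] On the event $\{T_n(F)\le2b_n\}$ we have $\|\wh F(\cdot,\wh a)-F_\infty\|\le6w(a_*)$ for every $a_*\ge a_0$ such that $\|F(\cdot,a)-F_\infty\|\le w(a)$ for all $a\ge a_*$.
\item[2.] For all $q$ and $K$ there is $C$ with
\[
\sup_{P\in\mathcal D(q,K)}P\big(\|\wh F(\cdot,\wh a)-F_\infty\|>C\vep_n(q)\big)\to0 .
\]
\item[3.] Let $0<q_1<q_2\le1$ and let $K$ be large enough. For large $n$, every estimator $\widetilde F$ satisfies
\[
\sup_{q_1\le q\le q_2}\ \sup_{P\in\mathcal D(q,K)}P\big(\|\widetilde F-F_\infty\|>\vep_n(q)/50\big)\ge1/2 .
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{se:p3}.

\begin{remark}
The limits above do not depend on the choice of $m$. However, the exponents in \eqref{eq:m} and in the term $m^4$ were chosen to keep the proofs short. They are not recommendations for moderate samples, and we make no finite-sample claims about power.
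\end{remark}

\section{Proof of Theorem~\ref{th:boot}}\label{se:p1}
Put $D=S(\wh F-F)=J_{[1,n]}(\wh\xi)-FS$ and $S_j=\sum_{t\in B_j}\wh\xi_t^{\,2}$. For $y,y'$ with entries in $[-1,1]$ and $B\subset[1,n]$,
\begin{equation}\label{eq:lip}
|J_B(y;x)-J_B(y';x)|\le C\log n\sum_{t\in B}|y_t-y_t'| .
\end{equation}
Since $J_B(y;\pi)=\pi\sum_By_t^2$, bounds for $J_B$ also apply to sums of squares.

\subsection*{Step 1: reduction to independent summands}
Fix $x$ and $a\ge a_0$ with $u\ge1/n$, and let $\ov\xi=n^{-1}\sum_{t=1}^n\xi_t$. There are non-random $w_t=O(\log n)$ such that, by Lemma~\ref{le:forms},
\[
J_B(\wh\xi;x)-J_B(\xi;x)=-2\ov\xi\sum_Bw_t\xi_t+\ov\xi^2\sum_Bw_t\prec(\sqrt{rnu}+r)^2/n\prec r .
\]
In particular $D-Y\prec r$.

Let $B_j'$ be $B_j$ without its last $r$ points, and put $Y_j=Y_{B_j'}-EY_{B_j'}$. By \eqref{eq:lip}, deleting the points outside $\bigcup B_j'$ changes $Y$ by $O(mr\log n)$. At lag $h$ at most $mh$ terms join different $B_j'$, and all such terms have lag greater than $r$. By Lemma~\ref{le:forms} their sum is $\prec r^2\sqrt m$. The means add up to $O(mr)$. Thus
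\begin{equation}\label{eq:lin}
Y-\sum_jY_j\prec m^{5/4},\qquad D-\sum_jY_j\prec m^{5/4}.
\end{equation}
The random functions $Y_j$ may be treated as iid. Since $s\ge m^2$, \eqref{eq:lin} gives $m\max_x\var Y_1\le4s^2$ for large $n$. Lemma~\ref{le:tail} now yields
\begin{equation}\label{eq:Z}
Z_j:=\sqrt m\,Y_j/s\prec1,\qquad D\prec s .
\end{equation}

The same estimates give $\wh Y_j-Y_j+(\wh F-F)S_j\prec r$ and $S_j\prec nu/m+r$. If $nu\ge m^2$, then $S\ge nv/2$ outside an event of negligible probability, so $(\wh F-F)S_j=DS_j/S\prec s/m$. If $nu<m^2$, then $|\wh F-F|S_j\le\pi S_j\prec m\le s/m$. In both cases
\begin{equation}\label{eq:Zhat}
\sqrt m\,\wh Y_j/s-Z_j\prec m^{-1/2}.
\end{equation}

\subsection*{Step 2: discretization}
Let $\mathcal G$ consist of the pairs $(x,a^{(i)})$ with $x\in\Pi\cap\pi n^{-3}\mathbb Z$ and
\[
a^{(i)}=\max\{a:u(a)=i/n\},\qquad 1\le i\le nu(a_0).
\]
It has at most $n^5$ points. For $u\ge1/n$ we have $\sum_{h\ge1}|\rho_h|\le r+1$. So $D$, $Y$ and $\wh Y_j$ have $x$-derivatives $O(n^2)$, and rounding $x$ changes them by $O(1/n)$.

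Given $a$ with $u\ge1/n$, let primes refer to $a'=a^{(\lfloor nu\rfloor)}$. Apply Lemma~\ref{le:forms} to the events $\{i\le nu(X_t)\le i+1\}$. It shows that $\sum_t|I_t-I_t'|\prec r$, simultaneously in $a$. By \eqref{eq:lip}, every $J_B$ and every sum of squares changes by $\prec r$. It follows that $|\wh F-\wh F'|S'\prec r$. Also $|\gamma_h-\gamma_h'|\le4/n$, so that
\[
|F-F'|\le\frac{C\log n}{nu'},\qquad |F-F'|\Big(S'+\sum_t\xi_t'^2\Big)\prec r .
\]
Hence $D$, $Y$ and $\wh Y_j$ change by $\prec r$. If $u<1/n$, they are themselves $\prec r$, being bounded by $\pi(1+\sum_tI_t)$.

Since $\sum_j|e_j|\prec m$ and $s,\wh s\ge m^2$, we may restrict all suprema to $\mathcal G$. This causes relative errors $\prec m^{-3/4}$ in $s$ and $\wh s$, and errors $\prec m^{-3/4}$ in $T_n(F)$ and $T_n^*$.

Let $G$ be a centered Gaussian vector indexed by $\mathcal G$ with the covariances of $Y/s$. By \eqref{eq:lin}--\eqref{eq:Zhat} and Bernstein's inequality, for $g,g'\in\mathcal G$,
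\begin{equation}\label{eq:cov}
\begin{aligned}
\cov(Z_1(g),Z_1(g'))-\cov(G(g),G(g'))&\prec m^{-1/2},\\
\sum_j(\wh Y_j/s)(g)\,(\wh Y_j/s)(g')-\cov(G(g),G(g'))&\prec m^{-1/2}.
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq:shat}
\sup_{a\ge a_0}|\wh s(a)/s(a)-1|\prec m^{-1/2}.
\end{equation}
With norms taken over $\mathcal G$, we conclude that
\begin{equation}\label{eq:TT}
T_n(F)-\Big\|m^{-1/2}\sum_jZ_j\Big\|\prec m^{-1/2},\qquad
T_n^*-\Big\|\sum_je_j\wh Y_j/s\Big\|\prec m^{-1/2}.
\end{equation}

\subsection*{Step 3: Gaussian comparison}
Let $\vep=m^{-1/10}$ and $\kappa=2\log(2|\mathcal G|)/\vep$. As in \cite{CCK13}, compose $\kappa^{-1}\log\sum_g(e^{\kappa z_g}+e^{-\kappa z_g})$ with a smooth step function. For each $y$ this gives a function $f$ with
\[
I_{\{\|z\|\le y\}}\le f(z)\le I_{\{\|z\|\le y+\vep\}},
\]
whose partial derivatives of order $k=2,3$ have absolute sum at most $C\vep^{-k}\log^2n$.

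Replace the $Z_j$ one at a time by Gaussian vectors with the same covariance. By Taylor's formula and \eqref{eq:Z}, $Ef(m^{-1/2}\sum Z_j)$ changes by $\prec\vep^{-3}m^{-1/2}$. If the covariances of two centered Gaussian vectors differ by at most $\delta$, Gaussian interpolation shows that their expectations of $f$ differ by at most $C\delta\vep^{-2}\log^2n$. Given the data, $\sum e_j\wh Y_j/s$ is Gaussian. By \eqref{eq:cov} and \eqref{eq:TT}, both $P(T_n(F)\le y)$ and $P^*(T_n^*\le y)$ therefore lie between
\[
P(\|G\|\le y-2\vep)-o(1)\quad\text{and}\quad P(\|G\|\le y+2\vep)+o(1).
\]
This holds uniformly in $y$, and for $P^*$ outside an event of negligible probability.

It remains to show that $\sup_yP(y<\|G\|\le y+\vep)\to0$. At the lowest threshold of the grid, Lemma~\ref{le:tail} gives $V_n\ge m^4$. So some coordinate of $G$ has variance at least $1/2$, which settles the range $y\le\sqrt\vep$. For $y>\sqrt\vep$, discard the coordinates with standard deviation below $\sigma=\sqrt\vep/\log n$. They exceed $\sqrt\vep$ with negligible probability. By Nazarov's inequality \cite[Lemma~A.1]{CCK17}, the maximum of $p\ge2$ jointly Gaussian centered variables with variances at least $\sigma^2$ falls in an interval of length $\vep$ with probability at most $C\vep\sigma^{-1}\sqrt{\log p}$. Here this bound tends to $0$.

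All bounds are uniform over $\cP$, which proves the first assertion. The second follows because $\|G\|$ has a continuous distribution function.\qed

\section{Proof of Theorem~\ref{th:sharp}}\label{se:p2}
In this section the constants depend on $P$ only through $K$. Note that $P\in\cP$ for large $n$.

\subsection{Variance bounds}
For $h\le K$, the variable $U_h-\rho_hU_0$ on $[1,n]$ differs from $\sum_{t=1}^n\zeta_{t,h}$ by $O(1)$. The latter sum has variance $n\omega_h^2+O(1)$. By \eqref{eq:pars} and \eqref{eq:R1},
\begin{equation}\label{eq:slow}
s^2\ge cn\tau\ge cnu^2 .
\end{equation}
For $1\le L<n$, expanding the products $\xi_t\xi_{t+h}$ with $h\le L$ gives
\begin{equation}\label{eq:dec}
Y=\sum_{t=1}^nf_t+Y^>+\text{const}+O(L),
\end{equation}
where
\begin{gather*}
f_t=2\sum_{h=1}^L\psi_h(x)I_tI_{t+h}-\kappa I_t,\qquad
\kappa=4u\sum_{h=1}^L\psi_h(x)+(1-2u)(F-x),\\
Y^>=2\sum_{1\le s<t\le n,\ t-s>L}\psi_{t-s}(x)\xi_s\xi_t .
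\end{gather*}

\begin{lemma}\label{le:var}
Assume $\beta_h\le Ke^{-h/K}$ and $1\le R^2\le L\le N$.
\begin{enumerate}
\item[1.] If $g_t=g(X_t,\dots,X_{t+L})$, then
\[
\var\sum_{t=1}^Ng_t\le\frac{CN}LE\Big(\sum_{t=1}^L|g_t|\Big)^2+CN\|g\|^2e^{-cL}.
\]
\item[2.] Let $\varphi(X_0)$ and $\chi(X_0)$ be centered and bounded by $1$, with first absolute moments at most $2u_1$ and $2u_2$. Then
\[
\var\sum_{1\le s<t\le N,\ t-s>L}c_{t-s}\varphi(X_s)\chi(X_t)\le CN\big(R^4u_1u_2+e^{-cR^2}\big)\sum_{h>L}c_h^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, group the terms into blocks of length $L$. Use the Cauchy--Schwarz inequality for blocks whose indices differ by at most $2$, and mixing for the others.

For Part 2, write the covariance of two terms as two products of covariances plus a fourth cumulant. The absolute autocovariances of $\varphi(X_t)$ add up to at most $CR^2u_1+Ce^{-cR^2}$. The same holds for $\chi$ with $u_2$, and for the cross-covariances with $\min(u_1,u_2)$. A cumulant whose time points have diameter $d>L$ is $O(e^{-cd})$, since two consecutive points are at least $d/3$ apart. For given $(s,t)$ there are $O(d^2)$ such cumulants. Now use $2|c_hc_k|\le c_h^2+c_k^2$ and sum.
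\end{proof}

\subsection{The upper bound in Part 1}\label{ss:up}
By Section~\ref{se:p1} it suffices to show that $\|G\|\le b_n+o_P(1)$. We bound the covering numbers of $\mathcal G$ in the canonical metric of $G$. Below, $A_n$ denotes factors of size at most $(\log\log n)^C$.

For $u\ge1/n$, let $R$ be the smallest power of $2$ with $R\ge\max(\log(1/u),\log\log n)$, and let $L=R^8$. Only $O(\log\log n)$ values of $R$ occur. Terms of size $L^Cu^{-C}e^{-cR^2}$ are eventually below $(u/\log n)^{10}$. By \eqref{eq:slow} and \eqref{eq:m}, such terms and the term $O(L)$ in \eqref{eq:dec} contribute $O(s/\log^2n)$ to the standard deviations below. We omit them until \eqref{eq:mod}.

Put $N_L=I_1+\dots+I_L$ and $\Psi=\sum_{h=1}^Lh^{-3/4}(p_h+u^2)$. We claim that
\begin{equation}\label{eq:mom}
EN_L^2\le A_nLu,\qquad EW_{2L}^2\le A_nL\tau,\qquad\Psi^2\le A_nu\tau .
\end{equation}
If $u\le1/\log n$, then $2L\le u^{-1/K}$ for large $n$. The first two bounds then follow from \eqref{eq:R2}, and the third from
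\[
\Big(L\sum_{h=1}^Lh^{-3/4}p_h\Big)^2\le(EW_{2L})^2\le2Lu\,EW_{2L}^2 .
\]
In this case $A_n$ is a constant. If $u>1/\log n$, then $L\le A_n$. Either $2L\le u^{-1/K}$ again, or $1/u\le A_n$ and \eqref{eq:mom} is trivial.

Let $0<\delta<1$. Partition the thresholds of the grid into classes on which $R$ is constant and each of the four functions
\[
u,\qquad EN_L^2,\qquad EW_{2L}^2+u^2,\qquad\Psi
\]
varies by a factor of at most $1+\delta$. For fixed $R$ these functions are non-increasing in $a$, with values in $[n^{-2},n]$. So $A_n\delta^{-1}\log n$ classes suffice.

Let $a<a'$ lie in one class. Since $W_{2L}\ge W_{2L}'\ge0$,
\[
E(W_{2L}-W_{2L}')^2\le EW_{2L}^2-EW_{2L}'^2\le A_n\delta L\tau .
\]
In the same way $E(N_L-N_L')^2\le A_n\delta Lu$. We have
\[
|\psi_h(x)-\psi_h(y)|\le2|x-y|^{1/4}h^{-3/4},
\]
and $F-x=2v^{-1}\sum_{h\le L}\psi_h(p_h-u^2)$ up to an omitted term. Hence $|\kappa|\le C\Psi/u$ and
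\[
|\kappa(x,a)-\kappa(y,a)|\le C|x-y|^{1/4}\Psi/u,\qquad
|\kappa(x,a)-\kappa(x,a')|\le C\delta\Psi/u .
\]

Apply Part 1 of Lemma~\ref{le:var} to the increments of $f_t$. Apply Part 2 to those of $Y^>$, using $R^4\sum_{h>L}h^{-3/2}\le2$ and
\[
\xi_s\xi_t-\xi_s'\xi_t'=(\xi_s-\xi_s')\xi_t+\xi_s'(\xi_t-\xi_t').
\]
By \eqref{eq:mom}, the increments in $x$ have variance at most $A_nn\tau|x-y|^{1/2}$, and those in $a$ have variance at most $A_nn\tau\delta$. Since $Y(0,a)=0$, this shows in particular that
\begin{equation}\label{eq:sup}
s^2\le C(n\tau+m^4)\qquad\text{if }1/n\le u\le1/\log n .
\end{equation}
Using \eqref{eq:slow} and $|s(a)-s(a')|\le\max_x\sd(Y(x,a)-Y(x,a'))$, we obtain
\begin{equation}\label{eq:mod}
\sd\big(G(x,a)-G(y,a')\big)\le A_n\big(|x-y|^{1/4}+\delta^{1/2}\big)+1/\log n .
\end{equation}

The covering numbers thus satisfy $\mathcal N(\vep)\le A_n\vep^{-6}\log n$ for $2/\log n\le\vep\le1$, and always $\mathcal N(\vep)\le n^5$. Take $\vep_0=1/\log\log n$. The coordinates of $G$ have variance at most $1$. By the union bound, with probability tending to $1$ the maximum of $|G|$ over an $\vep_0$-net is at most
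\[
\sqrt{2\log(A_n\log n)}=b_n+o(1).
\]
By Dudley's entropy bound \cite[Corollary~2.2.8]{VW}, the expected largest increment of $G$ over distances at most $\vep_0$ is at most $C\int_0^{\vep_0}\sqrt{\log\mathcal N(\vep)}\,d\vep\to0$. Hence
\begin{equation}\label{eq:up}
T_n(F_P)\le b_n+o_P(1),
\end{equation}
uniformly over the laws satisfying (R) with a given $K$.

\subsection{Proof of Part 2}\label{ss:pow}
More generally, let $c_n=b_n-\vep+o(1)$ with $\vep\ge0$. We show that the limiting power is at least $\Phi(z+\vep)$.

Let $Q\in\mathcal Q_n(z)$, and let $v,s,D$ refer to $Q$. Choose $(x,a)$ with
\[
d:=nv|F_Q(x,a)-F_P(x,a)|/s\ge b_n+z-1/n .
\]
Then $nv\ge m^2/\pi$ for large $n$, and Lemma~\ref{le:forms} gives $S/(nv)-1\prec m^{-1/2}$. By \eqref{eq:shat} and \eqref{eq:Z},
\[
T_n(F_P)\ge\frac s{\wh s}\Big(\frac S{nv}\,d\pm\frac Ds\Big)\ge b_n+z\pm D/s-o_Q(1),
\]
where the sign is that of $F_Q-F_P$. By \eqref{eq:lin}, \eqref{eq:Z} and Lyapunov's theorem, all limit laws of $D/s$ along sequences of such $Q$ are centered normal with variance at most $1$. Since $z+\vep>0$, the claim follows.

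\subsection{Least favourable alternatives}\label{ss:alt}
Fix $z'>z$ and put
\[
\mu=b_n+z',\qquad\la=\log n,\qquad L=\lceil\la^8\rceil,\qquad M=\lfloor\la/(10^4\log\la)\rfloor .
\]
Then $\sqrt{2\log M}=b_n+o(1)$. We construct laws $Q_1,\dots,Q_M\in\mathcal Q_n(z)$. All estimates are uniform in their index.

\subsubsection*{The directions}
The function $\tau$ is continuous and tends to $0$. Choose $a_j>a_0$ with
\[
\tau_j:=\tau(a_j)=\la^{-100j}\ge n^{-1/100},\qquad j=1,\dots,M .
\]
Let $x_j$ maximize $\var Y(\cdot,a_j)$. Let $\eta_t^j=f_t-Ef_t$, with $f_t$ from \eqref{eq:dec} at $(x_j,a_j)$, and let $\sigma_j^2=\sum_t\cov(\eta_0^j,\eta_t^j)$.

Since $|\gamma_h|\le\tau$ for $h\ge1$, we have $|\kappa|\le C\la\tau/u$. So $|\eta^j_t|\le C\la$ and $E|\eta^j_t|\le C\la\tau_j$. Lags beyond $2L$ contribute negligibly by mixing. Hence, for $j\le k$,
\begin{equation}\label{eq:eta}
\sum_t|\cov(\eta_0^j,\eta_t^k)|\le C\la^{10}\tau_k,\qquad
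\sum_t|t\cov(\eta_0^j,\eta_t^j)|\le C\la^{18}\tau_j .
\end{equation}
Lemma~\ref{le:var} with $R=\la$ gives $\var Y^>\le Cn\tau_j/\la^4$. By \eqref{eq:slow}, \eqref{eq:dec} and $m^4\le n^{0.04}$,
\begin{equation}\label{eq:sig}
\sigma_j^2\ge c\tau_j,\qquad s_P(a_j)=\sigma_j\sqrt n\,(1+O(1/\la)).
\end{equation}
Put $\theta_j=\mu/(\sigma_j\sqrt n)$. We drop the index $j$ where possible.

\subsubsection*{The construction}
Mark the integers independently. Each is a \emph{cut} with probability $\la^{-40}$ and a \emph{reset} with probability $1/(n\la)$, every reset being a cut. The intervals $(t,t']$ between consecutive cuts are \emph{cells}, and those between consecutive resets are \emph{segments}. A time is \emph{active} if its cell has length in $[\la^{30},\la^{45}]$ and its distance from the complement of the cell exceeds $2L$. A given time is active with probability $p=1-O(\la^{-10})$.

For a cell $H$ put
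\[
y_H=\theta\sum_{t\in H,\ t\text{ active}}\eta_t .
\]
This variable depends only on the \emph{core} of $H$, the set of times at distance more than $L$ from the complement of $H$. Let $n_H$ be the number of active times in $H$. By \eqref{eq:eta} and \eqref{eq:sig},
\begin{equation}\label{eq:y}
E_Py_H=0,\qquad|y_H|\le n^{-0.49},\qquad E_Py_H^2=\frac{\mu^2n_H}n\,(1+O(1/\la)).
\end{equation}
For a finite union $A$ of cells let
\[
\Lambda_A=\prod_{H\subset A}(1+y_H),\qquad\ov\Lambda_A=\min(\Lambda_A,e^{2\la^5}).
\]
Let $\nu_A$ be the measure with density $\ov\Lambda_A$ relative to the $P$-law of $X_A=(X_t)_{t\in A}$. Given the marks, generate the process independently on the different segments $V$, each according to the normalized $\nu_V$. Let $Q=Q_j$ be the resulting unconditional law of $(X_t)$. It is stationary and has a continuous marginal.

Call a segment \emph{short} if its length is at most $n\la^4$. The segment containing a given time is short with probability $1-O(e^{-\la^3/3})$.

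\begin{lemma}\label{le:loc}
Let $V$ be a short segment. Let $A,A'\subset V$ be intervals made of cells, possibly empty, at distance at least $L$. Given the marks, the law of $(X_A,X_{A'})$ is within $Ce^{-\la^5}$ of $\nu_A\otimes\nu_{A'}$ in total variation.
\end{lemma}

\begin{proof}
Let $A''=V\setminus(A\cup A')$. Suppose first that the cores are independent. For every union $B\subset V$ of cells, \eqref{eq:y} gives $E\Lambda_B=1$ and $E\Lambda_B^2\le\exp(2\mu^2\la^4)\le e^{\la^5}$. Hence $E(\Lambda_B-\ov\Lambda_B)\le e^{-\la^5}$, and so
\[
|E\ov\Lambda_B-1|\le Ce^{-\la^5},\qquad E|\ov\Lambda_V-\ov\Lambda_A\ov\Lambda_{A'}\ov\Lambda_{A''}|\le Ce^{-\la^5}.
\]
The integrands are functions of the cores bounded by $e^{6\la^5}$, and $n\la^4\beta_L\le e^{-c\la^8}$. By (a), both bounds remain true under $P$.

We may therefore replace the density on $V$ by $\ov\Lambda_A\ov\Lambda_{A'}\ov\Lambda_{A''}$. The sets $A$, $A'$ and the cores in $A''$ are at mutual distances at least $L$. Apply (a) to them and integrate out $\ov\Lambda_{A''}$.
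\end{proof}

\subsubsection*{Local expansion}
Let $\varphi$ be a function of $X_B$, where $B$ is an interval of length at most $n^{1/50}$, and let $|\varphi|\le1$. We claim that
\begin{equation}\label{eq:exp}
E_Q\varphi-E_P\varphi=\theta p\sum_t\cov_P(\varphi,\eta_t)+O(n^{-0.9})=O(n^{-0.46}).
\end{equation}
With probability $1-O(n^{-0.98})$, the interval $B$ lies in one short segment. Apply Lemma~\ref{le:loc} to the union $A$ of the cells meeting $B$. There are at most $n^{1/50}$ of them, so $\ov\Lambda_A=1+\sum_{H\subset A}y_H+O(n^{-0.9})$. Active times outside $A$ are more than $2L$ away from $B$, and their covariances with $\varphi$ have a negligible sum. Averaging over the marks gives the first equality. The second follows from $\theta\le C\mu n^{-0.495}$ and $\sum_t|\cov_P(\varphi,\eta_t)|\le C\la n^{1/50}$.

\subsubsection*{The law $Q$ belongs to $\cP$}
The bounds on $u_Q(a_0)$ follow from \eqref{eq:exp}. With probability $1-O(e^{-\la^3/3})$, the segments containing $0$ and $r$ are short, the first cut $t_-\ge0$ is below $r/3$, and the last cut $t_+<r$ is above $2r/3$. For such marks, Lemma~\ref{le:loc} shows that the conditional law of $((X_t)_{t\le0},(X_t)_{t\ge r})$ changes by $O(e^{-\la^5})$ if $t_-$ and $t_+$ are declared to be resets.

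The modified law is a product. Its first factor depends only on the marks before $r/3$, and its second only on those after $2r/3$. These marks are independent, so the unconditional law is within $O(e^{-\la^3/3})$ of a product measure. Thus $\beta_r(Q)=O(e^{-\la^3/3})$. Using a true reset in each half of $(0,h)$ instead gives $\beta_h(Q)\le Ce^{-h/(3n\la)}$. Apply the first bound for $r\le h\le n^3$ and the second for $h>n^3$. This proves (M).

\subsubsection*{The distance from $P$}
At the threshold $a_j$ put
\[
\varphi_t^{P,l}=2\sum_{h=1}^l\psi_h(x)\xi_t\xi_{t+h}-(F_P-x)\xi_t^2,
\]
with $\xi_t$ centered under $P$. Define $\varphi_t^{Q,l}$ in the same way from $Q$.

First take $x=x_j$ and $l=r$. The mean $E_P\varphi_0^{P,r}$ is negligible. By \eqref{eq:exp}, $(u_Q-u_P)^2=O(n^{-0.92})$. Using (M) for $Q$ and then \eqref{eq:exp} again,
\[
v_Q(F_Q-F_P)=E_Q\varphi_0^{P,r}+O(\la n^{-0.9})=\theta p\sum_t\cov_P(\varphi_0^{P,r},\eta_t)+O(\la n^{-0.9}).
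\]
Apart from constants and boundary terms, the partial sums of $\varphi^{P,r}_t$ and of $\eta_t$ differ by the terms with lags in $(L,r]$. By Lemma~\ref{le:var}, these have long-run variance $O(\sigma^2/\la^4)$. By the Cauchy--Schwarz inequality, the last sum of covariances is $\sigma^2(1+O(1/\la))$. Hence
\begin{equation}\label{eq:shift}
nv_Q(a_j)\,(F_Q-F_P)(x_j,a_j)=\mu\sigma\sqrt n\,(1+O(1/\la)).
\end{equation}

To compare $s_Q$ with $s_P$, take any $x$ and $l=\lfloor n^{1/60}\rfloor$. Under each of the two laws, its own $Y$ equals the sum of its own $\varphi_t$ over $1\le t\le n$, plus $O(l)$, plus the terms with lags above $l$. By Lemma~\ref{le:forms} the latter have standard deviation $\prec r^2(u\sqrt{n/l}+1)$, which is $O(\sqrt{n\tau_j}/\la)$.

By \eqref{eq:exp} and $u\ge n^{-1/100}$, we have $|F_Q-F_P|\le C\la n^{-0.45}$. So $|\varphi_t^{Q,l}-\varphi_t^{P,l}|\le n^{-0.44}$. By \eqref{eq:exp} once more, the autocovariances of the two sequences, each under its own law, differ by $O(n^{-0.43})$ at lags up to $2l$. Larger lags are negligible by (M). So the variances of the two sums differ by $O(n^{0.6})$, whereas $n\tau_j\ge n^{0.99}$.

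It follows that $s_Q(a_j)=s_P(a_j)(1+O(1/\la))$. With \eqref{eq:sig} and \eqref{eq:shift}, this gives $\Delta_n(Q_j,P)\ge\mu-o(1)$. Hence $Q_j\in\mathcal Q_n(z)$ for large $n$.

\subsection{Proof of Part 3}
Use the same marks for all $j$. With probability tending to $1$, the interval $[1,n]$ lies in one short segment and, by Markov's inequality, the cells inside $[1,n]$ contain at least $n(1-1/\la)$ active times. Condition on such marks, and put
\[
\Lambda_j=\prod_{H\subset[1,n]}(1+y_H^j).
\]
The two cells at the ends of $[1,n]$ contribute factors $1+o(1)$. By Lemma~\ref{le:loc}, the conditional $Q_j$-law of the sample is within $o(1)$ of the measure with $P$-density $\min(\Lambda_j,e^{2\la^5})$.

Fix $y<-z'$ and set
\[
\Lambda_j^\circ=\Lambda_jI_{\{\log\Lambda_j\le\mu^2/2+\mu y\}},\qquad\Lambda^\circ=M^{-1}\sum_{j=1}^M\Lambda_j^\circ .
\]
Since $\mu=\sqrt{2\log M}+z'+o(1)$, we have $\Lambda_j^\circ\le\exp(\mu^2/2+\mu y)=o(M)$.

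We show that $\Lambda^\circ\to\Phi(y)$ in $P$-probability. By (a) we may take the cores to be independent. By \eqref{eq:eta}--\eqref{eq:y}, for $j\ne k$,
\[
\sum_HE(y_H^j)^2=\mu^2+o(1),\qquad\sum_H|Ey_H^jy_H^k|\le C\mu^2\la^{-40}.
\]
So $E\Lambda_j\Lambda_k\to1$. Under the law with density $\Lambda_j\Lambda_k/E\Lambda_j\Lambda_k$ the cores are still independent. Taylor expansion shows that under this law $\log\Lambda_j$ and $\log\Lambda_k$ have means $\mu^2/2+o(1)$, variances $\mu^2+o(1)$ and covariance $o(1)$. The remainders of third order add up to $O(\mu^2n^{-0.49})$. The summands are uniformly small, so Lindeberg's theorem gives $E\Lambda_j^\circ\Lambda_k^\circ\to\Phi(y)^2$, uniformly in $j\ne k$.

The same argument with the density $\Lambda_j$ gives $E\Lambda_j^\circ\to\Phi(y)$. Finally $E(\Lambda_j^\circ)^2=o(M)$. Thus $\var\Lambda^\circ\to0$, and the convergence follows.

Averaging over the marks, we obtain
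\[
\frac1M\sum_{j=1}^ME_{Q_j}(1-\phi_n)\ge E\big[(1-\phi_n)\Lambda^\circ\big]-o(1)\ge(1-\alpha)\Phi(y)-o(1),
\]
where $\Lambda^\circ$ is set to $0$ for the excluded marks. Letting $y\uparrow-z'$ and $z'\downarrow z$ proves Part 3.

\subsection{The lower bound in Part 1}
Suppose that $P(T_n(F_P)\le b_n-\vep)\ge\delta$ along a subsequence, for some $\vep,\delta>0$. Consider the test with critical value $b_n-\vep$. Section~\ref{ss:pow} and Part 3, applied along this subsequence, give
\[
1-\Phi(z+\vep)\ge\delta\,(1-\Phi(z))\qquad\text{for all }z>0 .
\]
This is false for large $z$. Together with \eqref{eq:up}, this proves Part 1. The final assertion of the theorem follows from Parts 1--3.\qed

\section{Proof of Theorem~\ref{th:est}}\label{se:p3}
\noindent{\bf Part 1.} On the given event, $\|\wh F(\cdot,a)-F_\infty\|\le2w(a)$ for all $a\ge a_*$. So $a_*$ is stable and $w(\wh a)\le w(a_*)$. If $\wh a\ge a_*$, the error is at most $2w(\wh a)$. Otherwise stability of $\wh a$ bounds it by $2w(\wh a)+4w(a_*)$.

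\smallskip
\noindent{\bf Part 2.} By \eqref{eq:up}, \eqref{eq:shat} and Lemma~\ref{le:forms}, the following hold with probability tending to $1$, uniformly over $\mathcal D(q,K)$:
\[
T_n(F)\le2b_n,\qquad s/2\le\wh s\le2s,\qquad S\le2nu+m\qquad\text{for all }a\ge a_0 .
\]
With \eqref{eq:slow} and $\tau\ge u/K$, they imply $w(a)\ge cb_n(nu+m^4)^{-1/2}$.

Choose $a_*$ with $u(a_*)=u_*=c_0(b_n^2/n)^{1/(2q+1)}$. Then $nu_*\ge m^4$ for large $n$. If $c_0$ is small enough, $Ku_*^q\le w(a)$ for all $a\ge a_*$, and Part 1 applies. By \eqref{eq:sup} and Lemma~\ref{le:forms}, $w(a_*)\le Cb_n(nu_*)^{-1/2}\le C\vep_n(q)$ with probability tending to $1$.

\smallskip
\noindent{\bf Part 3.} After a translation we may assume $a_0=4$. There are $M\asymp\log n$ integers $j$ such that $4^{-j}=\vep_n(q^{(j)})$ for some $q^{(j)}\in[q_1,q_2]$. Put
\[
\delta_j=4^{-j}/8,\qquad u_j=(\log\log n/n)^{1/(2q^{(j)}+1)} .
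\]
Under $P_j$ let the pairs $(Z_t,\epsilon_t)$ be iid, with $P_j(Z_t>y)=1/y$ for $y\ge1$. Given $Z_t$, let $\epsilon_t$ be Bernoulli with parameter $1/2+\delta_jI_{\{Z_t>1/u_j\}}$. Set
\[
X_t=\max(Z_t,\epsilon_{t-1}Z_{t-1}).
\]
These sequences are $1$-dependent and satisfy (AD) uniformly in $j$ and $n$. By the proof of Lemma~\ref{le:suff}, they satisfy (R) and $\tau\ge u/K$ with a common $K$.

Put $\pi_j(a)=P_j(\epsilon_0=1\mid Z_0>a)$. Then $1/a\le u\le2/a$ and
\[
F(x,a)=x+2\rho_1(a)\sin x,\qquad\rho_1(a)=\frac{\pi_j(a)}{1+\pi_j(a)}+O(u).
\]
For $a\ge1/u_j$ we have $\pi_j(a)=1/2+\delta_j$. For smaller $a$ it differs from this value by at most $\delta_j\le u^{q^{(j)}}$. Hence $P_j\in\mathcal D(q^{(j)},K)$ for large $K$.

The limits $F_\infty$ for $j<k$ are at least $3\delta_j/8$ apart. So the balls of radii $4^{-j}/50$ around them are disjoint. The Kullback--Leibler divergence of the $P_j$-law of $(Z_t,\epsilon_t)_{0\le t\le n}$ from the law with $\delta_j=0$ is at most
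\[
4(n+1)u_j\delta_j^2\le\tfrac18\log\log n .
\]
By Fano's inequality, any rule for identifying $j$ has average error probability at least $1-(\frac18\log\log n+\log2)/\log M$. This exceeds $1/2$ for large $n$.\qed

\end{document}
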